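\documentclass[a4paper,oneside,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,urlcolor=black]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Non-stable subnormal contractions]{A short proof of Gamal's theorem on non-stable subnormal contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a pure subnormal contraction whose powers do not tend strongly to zero.
Gamal' showed that $\theta(T)$ fails to have dense range for some singular inner function $\theta$,
so that $T$ has a nontrivial hyperinvariant subspace. A short proof of this theorem is given.
It comes down to computing one Fourier coefficient, and it rests on the spectral theorem and
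an elementary construction of a singular measure, which is included.
Unitary asymptotes and K\'erchy's theorem on shift-type invariant subspaces are not used.
\smallskip

\noindent \textsc{Keywords:} \emph{Subnormal contraction, singular inner function, hyperinvariant subspace.}

\smallskip

\noindent MSC (2020): 47A15, 47A60, 47B20, 30J15.
\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper Hilbert spaces are complex and separable, subspaces are closed, and
$\mathcal L(\mathcal H)$ stands for the bounded linear operators on $\mathcal H$.
A subspace of $\mathcal H$ is \emph{hyperinvariant} for $T\in\mathcal L(\mathcal H)$ if every operator
commuting with $T$ maps it into itself. It is \emph{nontrivial} if it is neither $\{0\}$ nor $\mathcal H$.

A \emph{subnormal} operator $T\in\mathcal L(\mathcal H)$ is the restriction of a normal operator
$N\in\mathcal L(\mathcal K)$ to an invariant subspace $\mathcal H\subset\mathcal K$.
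The extension $N$ will always be \emph{minimal}, that is,
\begin{equation}\label{minimal}
\mathcal K=\vee_{k=0}^\infty N^{*k}\mathcal H.
\end{equation}
One calls $T$ \emph{pure} if it has no normal orthogonal summand on a non-zero space.
Subnormal operators on spaces of dimension greater than one have nontrivial invariant subspaces by
Brown's theorem \cite{brown}. For hyperinvariant subspaces in the rationally cyclic case,
see \cite{thomson} and Corollary V.4.7 in \cite{conway}.

A contraction $T$ is \emph{stable} if $\|T^nx\|\to0$ for every $x\in\mathcal H$.
If $T$ is a subnormal contraction, then $\|N\|\leq1$ (Theorem II.2.11 in \cite{conway}).
The part of $N$ that corresponds to the unit circle is called the \emph{unitary summand} of $N$ and is denoted by $U$.
It is \emph{absolutely continuous} if its spectral measure vanishes on sets of Lebesgue measure zero.
The main theorem of Gamal's paper \cite{g26} (Theorem 3.3 there) states the following.

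\smallskip
\emph{If $T$ is a non-stable subnormal contraction and $U$ is absolutely continuous, then the restriction of $T$ to some
non-zero invariant subspace is unitary, or $\theta(T)$ has non-dense range for some singular inner function $\theta$.}
\smallskip

It follows that non-scalar non-stable subnormal contractions have nontrivial hyperinvariant subspaces.
Examples in Sec.~4 of \cite{g26} show that the theorem fails for stable contractions.

The proof in \cite{g26}, which appears to be the only one so far, runs as follows.
A unitary summand is added to $T$ to make the spectral measure of $U$ equivalent to Lebesgue measure.
The isometric asymptote is identified, and K\'erchy's theorem \cite{k07} provides an invariant subspace on which
the operator is similar to the unilateral shift. In the coordinates given by this subspace, two families of vectors
are built from the rotations of a slowly decaying singular inner function, supplied by Esterle's lemma
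(Lemma 5.6 in \cite{est}). The two families are then shown to differ by eliminating their components one at a time.

In the present paper the theorem is proved directly (Theorem \ref{main} and Corollary \ref{corgamal}).
Two ideas are borrowed from \cite{g26}, which builds on \cite{est} and \cite{g25}.
The first is to divide a vector by a slowly decaying singular inner function. The second is to rotate that function,
and to use the fact that the result is analytic in the rotation parameter on the circle and anti-analytic in the disc.
What is new is that the vector is taken to be \emph{any} $y\perp\mathcal H$ with a non-zero component in the space of $U$,
and that a Fourier coefficient of \emph{positive} index is computed. The disc contributes nothing to this coefficient,
and \eqref{minimal} shows at once that it can be made non-zero. No asymptote, shift-type subspace, multiplicity theory
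or reduction to full spectral measure is needed. The first alternative also becomes more precise:
the whole of $U$ is then an orthogonal summand of $T$.

Sec.~2 fixes the notation and proves two lemmas, of which only Lemma \ref{leminner} is used for the main theorem.
Sec.~3 contains the theorem and its corollaries.

\section{Definitions and preliminaries}

We write $\mathbb D$ for the open unit disc, $\mathbb D^-$ for its closure, $\mathbb T$ for its boundary, and
$m$ for Lebesgue measure on $\mathbb T$ with $m(\mathbb T)=1$.
The bounded analytic functions in $\mathbb D$ form the algebra $H^\infty$, and $\widehat\varphi(n)$ is the $n$th
Taylor coefficient of $\varphi\in H^\infty$.

\subsection{The normal extension}

Let $T$ and $N$ be as in the Introduction, with $\|T\|\leq 1$, and let $E$ be the spectral measure of $N$ on $\mathbb D^-$. Set
\begin{equation*}
P=E(\mathbb T),\qquad \mathcal G=P\mathcal K,\qquad U=N|_{\mathcal G}.
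\end{equation*}
This notation is kept to the end of the paper. Since $\|T^nx\|\to\|Px\|$ for $x\in\mathcal H$,
we have $\mathcal G\neq\{0\}$ whenever $T$ is not stable.

Let $y\in\mathcal K$, and set $\mu=(E(\cdot)y,y)$. By the spectral theorem, $f\mapsto f(N)y$ is an isometry from
$L^2(\mu)$ into $\mathcal K$. Hence for every $x\in\mathcal K$ there is $g\in L^2(\mu)$ such that
\begin{equation}\label{riesz}
(f(N)y,x)=\int_{\mathbb D^-}fg\,\mathrm d\mu\quad\text{for all } f\in L^2(\mu).
\end{equation}

Suppose that $U$ is absolutely continuous, and extend $\varphi\in H^\infty$ to $\mathbb T$ by its radial limits.
By dominated convergence, $\varphi(rN)\to\varphi(N)$ strongly as $r\uparrow1$. So $\varphi(N)$ leaves $\mathcal H$
invariant, and $\varphi(T)=\varphi(N)|_{\mathcal H}$ is a strong limit of norm limits of polynomials in $T$.
In particular, $\operatorname{clos}\varphi(T)\mathcal H$ is hyperinvariant for $T$.

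\subsection{A lemma from operator theory}

The facts in the next lemma are standard. They are needed only in Corollary \ref{corhyper}.

\begin{lemma}\label{lempure}
Set $\mathcal H_0=\{x\in\mathcal H\colon N^{*k}x\in\mathcal H\text{ for all }k\geq0\}$.
Then $\mathcal H_0$ is hyperinvariant for $T$, and $T$ is pure if and only if $\mathcal H_0=\{0\}$.
If $T$ is pure, then $U$ is absolutely continuous.
\end{lemma}

\begin{proof}
Clearly, $\mathcal H_0$ is the largest subspace of $\mathcal H$ that reduces $N$, so $N_0=T|_{\mathcal H_0}$ is a normal summand of $T$.
Conversely, if $x$ lies in the space of a normal summand of $T$, then $\|T^*x\|=\|Tx\|=\|N^*x\|$, whence $N^*x=T^*x$.
Thus this space is contained in $\mathcal H_0$.

Let $R$ commute with $T$. Then $RN_0x=NRx$ for $x\in\mathcal H_0$, and the Fuglede--Putnam theorem gives
$N^{*k}Rx=RN_0^{*k}x\in\mathcal H$. So $R\mathcal H_0\subset\mathcal H_0$.

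Let $T$ be pure, and let $F\subset\mathbb T$ be compact with $m(F)=0$. By Fatou's theorem (Chapter 6 in \cite{hoffman}),
some function $p$ in the disc algebra equals $1$ on $F$ and satisfies $|p|<1$ on $\mathbb D^-\setminus F$.
Since $p(N)^j\to E(F)$ strongly, $E(F)\mathcal H\subset\mathcal H$. By Runge's theorem, $\overline z^k=z^{-k}$ is a uniform limit of
polynomials on $F$. Therefore $E(F)\mathcal H\subset\mathcal H_0=\{0\}$, and $E(F)=0$ by \eqref{minimal}.
By regularity, $E$ vanishes on every Borel subset of $\mathbb T$ of Lebesgue measure zero.
\end{proof}

\subsection{A lemma from function theory}

For a Borel probability measure $\sigma$ on $\mathbb T$ set
\begin{equation*}
\Theta[\sigma](z)=\exp\Bigl(-\int_{\mathbb T}\frac{\zeta+z}{\zeta-z}\,\mathrm d\sigma(\zeta)\Bigr),\qquad z\in\mathbb D.
\end{equation*}
Two properties are immediate from this formula.

(a) If $\sigma_j\to\sigma$ weak-star, then $\Theta[\sigma_j]\to\Theta[\sigma]$ locally uniformly in $\mathbb D$.

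(b) If $\sigma\leq cm$ for a constant $c$, then $|\Theta[\sigma]|\geq e^{-c}$ in $\mathbb D$.

A \emph{singular inner function} is a non-constant $\vartheta\in H^\infty$ that has no zeros in $\mathbb D$ and has radial limits of
modulus one $m$-a.e. If $\sigma$ is singular with respect to $m$, then $\Theta[\sigma]$ is such a function (Chapter 5 in \cite{hoffman}).
We extend $\vartheta$ to $\mathbb T$ by its radial limit where this exists and has modulus one, and by $1$ elsewhere.
Thus $\vartheta$ is a Borel function without zeros on $\mathbb D^-$. For $\xi\in\mathbb T$ the rotation
$\vartheta_\xi(z)=\vartheta(\xi z)$ is again a singular inner function.
Note that $\vartheta$ is not a polynomial, because a polynomial of modulus one on $\mathbb T$ is a monomial.

The following lemma is known. It is a consequence of Lemma 5.6 in \cite{est} (see the proof of Lemma 2.6 in \cite{g25}),
and also of \cite{ransford}. Those results give pointwise bounds. The integral bound needed here follows from the
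classical Cantor construction with almost no estimates.

\begin{lemma}\label{leminner}
For every finite positive Borel measure $\beta$ on $\mathbb D$ there is a singular inner function $\vartheta$ such that
$\int_{\mathbb D}|\vartheta|^{-2}\,\mathrm d\beta<\infty$.
\end{lemma}

\begin{proof}
Set $J(\sigma)=\int_{\mathbb D}|\Theta[\sigma]|^{-2}\,\mathrm d\beta$.
For a finite union $F$ of disjoint closed arcs of positive length, let $m_F$ be the restriction of $m/m(F)$ to $F$.
Cut each arc of $F$ into $2j$ closed arcs of equal length, and let $F^{(j)}$ be the union of the odd-numbered pieces.
Then $m(F^{(j)})=m(F)/2$. The measures $m_{F^{(j)}}$ and $m_F$ give the same mass to the union of each odd-numbered piece with the next piece,
so $m_{F^{(j)}}\to m_F$ weak-star. Also $m_{F^{(j)}}\leq 2m/m(F)$. By (a), (b) and dominated convergence,
\begin{equation}\label{halving}
J(m_{F^{(j)}})\to J(m_F)\quad\text{as } j\to\infty.
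\end{equation}

Let $F_0$ be a closed half-circle, and fix a finite $C>J(m_{F_0})$, which is possible by (b).
Applying \eqref{halving} repeatedly, we obtain closed sets $F_0\supset F_1\supset\cdots$ with $m(F_k)=2^{-k-1}$ and $J(m_{F_k})<C$.
A subsequence of $\{m_{F_k}\}$ converges weak-star to a probability measure $\sigma$.
It is carried by the null set $\cap_kF_k$, and $J(\sigma)\leq C$ by (a) and Fatou's lemma. Take $\vartheta=\Theta[\sigma]$.
\end{proof}

\section{Main result}

\begin{theorem}\label{main}
Suppose that $T\in\mathcal L(\mathcal H)$ is a subnormal contraction, and that the unitary summand $U\in\mathcal L(\mathcal G)$
of its minimal normal extension is absolutely continuous. If $\mathcal G\not\subset\mathcal H$, then
$\operatorname{clos}\theta(T)\mathcal H\neq\mathcal H$ for some singular inner function $\theta$.
\end{theorem}

\begin{proof}
Since $\mathcal G\not\subset\mathcal H$, there is $y\in\mathcal K\ominus\mathcal H$ with $Py\neq0$. Set $\mu=(E(\cdot)y,y)$.
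Apply Lemma \ref{leminner} to the image of $m\times\mu|_{\mathbb D}$ under the map $(\xi,z)\mapsto\xi z$.
As $|\vartheta|=1$ on $\mathbb T$, the resulting function $\vartheta$ satisfies
\begin{equation}\label{finite}
\int_{\mathbb T}\int_{\mathbb D^-}\frac{\mathrm d\mu(z)\,\mathrm dm(\xi)}{|\vartheta(\xi z)|^2}<\infty.
\end{equation}
Hence the vector
\begin{equation*}
w_\xi=\bigl(1/\overline{\vartheta_\xi}\bigr)(N)\,y
\end{equation*}
is defined for $m$-a.e. $\xi\in\mathbb T$, and $\vartheta_\xi(N)^*w_\xi=y$. Therefore
\begin{equation*}
(w_\xi,\vartheta_\xi(T)x)=(y,x)=0\quad\text{for all }x\in\mathcal H.
\end{equation*}
So it suffices to find $\xi$ such that $w_\xi$ is not orthogonal to $\mathcal H$; then $\theta=\vartheta_\xi$ is as required.

For $n\geq1$ we have
\begin{equation}\label{kernel}
\int_{\mathbb T}\frac{\overline\xi^{\,n}}{\overline{\vartheta(\xi z)}}\,\mathrm dm(\xi)=
\begin{cases}0,& z\in\mathbb D,\\ \widehat\vartheta(n)z^n,& z\in\mathbb T.\end{cases}
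\end{equation}
Indeed, if $z\in\mathbb D$, then $\xi\mapsto1/\vartheta(\xi z)$ is analytic in a neighbourhood of $\mathbb D^-$,
and if $z\in\mathbb T$, then $1/\overline{\vartheta(\xi z)}=\vartheta(\xi z)$.
Let $x\in\mathcal H$, and take $g$ from \eqref{riesz}. The function $g(z)/\overline{\vartheta(\xi z)}$ belongs to $L^1(m\times\mu)$
by \eqref{finite} and the Cauchy--Schwarz inequality. Fubini's theorem and \eqref{kernel} give
\begin{equation}\label{coefficient}
\int_{\mathbb T}(w_\xi,x)\,\overline\xi^{\,n}\,\mathrm dm(\xi)
=\widehat\vartheta(n)\int_{\mathbb T}z^ng(z)\,\mathrm d\mu(z)
=\widehat\vartheta(n)\,(N^nPy,x).
\end{equation}

Since $Py\neq0$, by \eqref{minimal} there are $k\geq0$ and $x_0\in\mathcal H$ with $(N^kPy,x_0)\neq0$.
Since $\vartheta$ is not a polynomial, $\widehat\vartheta(n)\neq0$ for some $n>k$. Set $x=T^{n-k}x_0$. As $N^*NP=P$,
\begin{equation*}
(N^nPy,x)=(N^kPy,x_0)\neq0.
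\end{equation*}
By \eqref{coefficient}, $(w_\xi,x)\neq0$ for all $\xi$ in a set of positive measure.
\end{proof}

The next corollary consists of Theorems 3.3 and 3.1 of \cite{g26}.

\begin{corollary}\label{corgamal}
Suppose that $T$ is a non-stable subnormal contraction, and that $U$ is absolutely continuous.
Then $\theta(T)$ has non-dense range for some singular inner function $\theta$, or $T$ has a non-zero invariant subspace
$\mathcal M$ such that $T|_{\mathcal M}$ is unitary. If $m$ is a scalar-valued spectral measure for $U$, then in the second
alternative $\mathcal M$ can be chosen so that $T|_{\mathcal M}$ is unitarily equivalent to multiplication by $z$ on $L^2(\mathbb T,m)$.
\end{corollary}

\begin{proof}
If the first alternative fails, then $\mathcal G\subset\mathcal H$ by Theorem \ref{main}.
Since $T$ is not stable, $\mathcal G\neq\{0\}$, and we take $\mathcal M=\mathcal G$.
Under the additional assumption there is $v\in\mathcal G$ with $(E(\cdot)v,v)=m$, and we take
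$\mathcal M=\vee_{k\in\mathbb Z}U^kv$.
\end{proof}

\begin{corollary}\label{corhyper}
Suppose that $T$ is a non-stable subnormal contraction. If $T$ is pure, then $\theta(T)$ has non-dense range for some singular inner function $\theta$.
If $T$ is not a scalar multiple of the identity, then $T$ has a nontrivial hyperinvariant subspace.
\end{corollary}

\begin{proof}
Let $T$ be pure. Then $U$ is absolutely continuous by Lemma \ref{lempure}.
The subspace $\mathcal G\neq\{0\}$ reduces $N$, so $\mathcal G\not\subset\mathcal H$, and Theorem \ref{main} provides $\theta$.
Since $\theta$ has no zeros, $\theta(N)$ is injective. Hence the hyperinvariant subspace $\operatorname{clos}\theta(T)\mathcal H$ is nontrivial.

If $T$ is neither pure nor normal, the subspace $\mathcal H_0$ of Lemma \ref{lempure} is nontrivial and hyperinvariant.
If $T$ is normal and not scalar, it has a nontrivial spectral subspace, which is hyperinvariant by Fuglede's theorem.
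\end{proof}

\begin{remark}
In Remark 3.2 of \cite{g26} the admissible rotations $\xi$ are shown to contain an open arc. The same can be obtained here.
By (a), the proof of Lemma \ref{leminner} works unchanged with
$\max_{\xi\in\mathbb T}|\Theta[\sigma](\xi z)|^{-2}$ as the integrand in $J$. Apply this version to $\beta=\mu|_{\mathbb D}$.
Then $w_\xi$ is defined for every $\xi\in\mathbb T$, and $\xi\mapsto1/\vartheta_\xi$ is continuous as a map into $L^2(\mu)$.
On $\mathbb D$ this follows from dominated convergence. On $\mathbb T$ it follows from the continuity of translation in $L^2(m)$,
the boundedness of $1/\vartheta$ there, and the absolute continuity of $\mu|_{\mathbb T}$.
So the non-empty set $\{\xi\in\mathbb T\colon(w_\xi,x)\neq0\}$ is open.
\end{remark}

\end{document}
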